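\documentclass[a4paper, 10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\h{\mathrm{H}}
\def\rank{\mathrm{rank}\,}
\def\Alg{\mathrm{Alg}}

\begin{document}

\title{Tachikawa's first conjecture for degenerations\\ of graded commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The commutative form of Tachikawa's first conjecture predicts that a Cohen--Macaulay local ring $R$ with canonical module $\omega$ is Gorenstein if $\Ext^i_R(\omega,R)=0$ for all $i>0$.
Assuming that $2$ is invertible, we prove that the conjecture ascends along flat graded extensions of artinian rings.
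We then prove it for rings that deform to flat graded extensions of Gorenstein rings, with an explicit finite range of $i$.
The general conjecture is not settled.
\end{abstract}

\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega_R$.
Following Tachikawa \cite{Ta}, Avramov, Buchweitz and \c{S}ega \cite{ABS} conjectured the implication
\begin{equation}\tag{T}
\Ext^i_R(\omega_R,R)=0 \ \text{ for all } i>0\quad\Longrightarrow\quad R \text{ is Gorenstein.}
\end{equation}
Among the known cases, two are closest to this paper.
The first is that of generically Gorenstein rings \cite{ABS,HH,HL}.
The second is that of positively graded algebras over a field of characteristic different from $2$, due to Lyle, Monta\~no and Sather-Wagstaff \cite{LMS}.
It was also asked in \cite{ABS} whether $\dim R+1$ consecutive vanishing modules suffice.
B\"ohmler and Marczinzik \cite{BM} answered this negatively with a graded artinian algebra.

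We do not prove or disprove (T) in general.
Our purpose is to extend the two cases above to a common larger class, and to give a finite range of vanishing which does suffice.
The degree zero part of a grading is allowed to be any artinian local ring over which the algebra is flat.
Moreover, the grading is required only at the generic points of a deformation, and not on the ring itself.

Two ideas are taken from earlier work.
The use of the Hilbert series of the symmetric and exterior squares of a resolution comes from \cite{LMS}.
The passage to minimal primes through the Cohen--Macaulayness of $\omega_R\otimes_R\omega_R$ comes from the generically Gorenstein case.
What we add is a truncated form of the first argument, which can be carried over an artinian base and through a degeneration.

In \S2 we collect the facts we need about tensor squares.

In \S3 we treat an artinian ring $A=A_0\oplus\cdots\oplus A_s$ which is free over $A_0$.
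We show that the vanishing of the first $3s$ Ext modules forces the closed fibre of $A_0\to A$ to be Gorenstein (Theorem \ref{relative}).
Thus (T) passes from $A_0$ to $A$.

In \S4 we prove the main result, Theorem \ref{main}.
We also give a version for the variety of commutative algebras of a fixed dimension (Theorem \ref{closure}), which yields (T) on whole irreducible components.

\section{Tensor squares}

{\em In this paper all rings are commutative and noetherian, and all modules are finitely generated.}

\vspace{6pt}

For an $R$-module $M$, let $\sigma_M$ be the involution $x\otimes y\mapsto y\otimes x$ of $M\otimes_RM$.
An {\it artinian reduction} of a Cohen--Macaulay local ring is its quotient by a system of parameters.
We use the standard properties of canonical modules in \cite[\S3.3]{BH}.
In particular, for an artinian local ring $A$ we have
\begin{equation}\label{matlis}
\Ext^i_A(\omega_A,A)\cong\Hom_A(\Tor_i^A(\omega_A,\omega_A),\omega_A),
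\end{equation}
so these Ext and Tor modules vanish together.

\begin{lemma}\label{flip}
A Cohen--Macaulay local ring $R$ with canonical module $\omega$ is Gorenstein if and only if $\sigma_\omega$ is the identity.
\end{lemma}

\begin{proof}
If $\omega\cong R$, then $\sigma_\omega$ is the identity.
Conversely, suppose that $\sigma_\omega$ is the identity, and let $k$ be the residue field.
Then the flip on the tensor square of the vector space $k\otimes_R\omega$ is the identity.
This space therefore has dimension one.
Hence $\omega$ is cyclic, and $R$ is Gorenstein.
\end{proof}

\begin{lemma}\label{transfer}
Let $S$ be a Cohen--Macaulay local ring of dimension $d$ with canonical module $\omega$.
Let $A=S/(x_1,\dots,x_d)$ be an artinian reduction, and let $n\geq1$.
\begin{itemize}
\item[$(1)$] If $\Ext_S^i(\omega,S)=0$ for $1\leq i\leq d+n$, then $\Tor_i^A(\omega_A,\omega_A)=0$ for $1\leq i\leq n$.
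\item[$(2)$] If $\Tor_i^A(\omega_A,\omega_A)=0$ for $1\leq i\leq n$, then $\Tor_i^S(\omega,\omega)=0$ for $1\leq i\leq n$, and $\omega\otimes_S\omega$ is maximal Cohen--Macaulay.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S_j=S/(x_1,\dots,x_j)$, and let $F$ be the minimal free resolution of $\omega$.
The sequence $x_1,\dots,x_d$ is regular on both $S$ and $\omega$.
Hence $A\otimes_SF$ is a free resolution of $\omega_A$.

(1) The exact sequences
\begin{equation}\label{ses}
0\to S_{j-1}\xrightarrow{x_j}S_{j-1}\to S_j\to0
\end{equation}
show by induction on $j$ that $\Ext^i_S(\omega,S_j)=0$ for $1\leq i\leq d+n-j$.
Since $\Ext^i_S(\omega,A)\cong\Ext^i_A(\omega_A,A)$, the claim follows from (\ref{matlis}).

(2) Put $G=F\otimes_SF$, and suppose that $\h_i(G\otimes_SS_j)=0$ for $1\leq i\leq n$.
For $j=d$ this is the hypothesis.
Tensor (\ref{ses}) with $G$ and take homology.
For $1\leq i\leq n$, multiplication by $x_j$ is surjective on $\h_i(G\otimes_SS_{j-1})$, so this module is zero by Nakayama's lemma.
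Also, multiplication by $x_j$ is injective on
$$
\h_0(G\otimes_SS_{j-1})=(\omega\otimes_S\omega)\otimes_SS_{j-1}.
$$
Descending induction on $j$ gives the vanishing of Tor, and shows that $x_1,\dots,x_d$ is regular on $\omega\otimes_S\omega$.
\end{proof}

\section{Graded artinian rings}

\begin{defn}
Let $A$ be an artinian local ring, $B$ a subring, and $s\geq0$ an integer.
We call $A$ {\it $s$-graded over $B$} if there is a ring grading $A=A_0\oplus\cdots\oplus A_s$ with $A_0=B$, and $A$ is a free $B$-module.
\end{defn}

In this situation $B$ is a quotient of $A$, hence artinian and local, and each $A_j$ is free over $B$.
We do not require $A$ to be generated in degree one.

\begin{ex}
\begin{itemize}
\item[(1)] Every artinian local ring is $0$-graded over itself.
\item[(2)] A finite dimensional positively graded algebra over a field $k=A_0$ is $s$-graded over $k$ for large $s$.
\item[(3)] A flat graded deformation of such an algebra over an artinian local ring $B$ is $s$-graded over $B$.
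Here $B$ need not be graded, and need not contain a field.
\end{itemize}
\end{ex}

We begin with the case of a field.
For a graded vector space $V$, put $H_V(t)=\sum_j(\dim V_j)t^j$.

\begin{prop}\label{field}
Let $A$ be $s$-graded over a field $k$ of characteristic different from $2$, with $A_s\neq0$.
Grade $W=\Hom_k(A,k)$ by $W_j=\Hom_k(A_{s-j},k)$.
Suppose that
$$
\Tor_i^A(W,W)_j=0\qquad\text{for all } i\geq1 \text{ and } j\leq3s.
$$
Then $A$ is Gorenstein.
\end{prop}

\begin{proof}
The polynomials $H_A$ and $H_W$ both have degree $s$, and both take the value $\ell=\dim_kA$ at $t=1$.
Let $F$ be the minimal graded free resolution of $W$, and write $F_i=A\otimes_kV_i$.
The space $V_i$ is zero in degrees less than $i$.
Thus, in $\mathbb Z[[t]]$,
$$
P(t):=\sum_{i\geq0}(-1)^iH_{V_i}(t)=\frac{H_W(t)}{H_A(t)}.
$$

The complex $G=F\otimes_AF$ has the involution $x\otimes y\mapsto(-1)^{pq}y\otimes x$, where $x\in F_p$ and $y\in F_q$.
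It induces $\sigma_W$ on $\h_0(G)=W\otimes_AW$.
Let $G=G^+\oplus G^-$ be the decomposition into eigencomplexes, and put $\chi^\pm(t)=\sum_n(-1)^nH_{G_n^\pm}(t)$.
We claim that
\begin{equation}\label{euler}
\chi^++\chi^-=H_A(t)P(t)^2,\qquad \chi^+-\chi^-=H_A(t)P(t^2).
\end{equation}
The first equality is clear.
For the second, choose homogeneous bases of the $V_i$.
If $v$ and $v'$ are distinct basis vectors, the free module on $v\otimes v'$ and $v'\otimes v$ contributes equally to $\chi^+$ and $\chi^-$.
If $v\in V_i$ has degree $j$, then $v\otimes v$ has homological degree $2i$, internal degree $2j$ and eigenvalue $(-1)^i$.
Summing these contributions proves (\ref{euler}).

Let $T^\pm$ be the Hilbert series of $\h_0(G^\pm)$.
These are polynomials of degree at most $2s$ with non-negative coefficients.
By hypothesis, $T^\pm\equiv\chi^\pm$ modulo $t^{3s+1}$.
Hence (\ref{euler}) gives
\begin{align}
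(T^++T^-)(t)\,H_A(t)&\equiv H_W(t)^2 &&\pmod{t^{3s+1}},\label{first}\\
(T^+-T^-)(t)\,H_A(t^2)&\equiv H_A(t)H_W(t^2) &&\pmod{t^{3s+1}}.\label{second}
\end{align}
Both sides of (\ref{first}) have degree at most $3s$, so they are equal.
It follows that $T^++T^-$ has degree $s$, and therefore $T^+$ and $T^-$ have degree at most $s$.
Now both sides of (\ref{second}) have degree at most $3s$, so they are equal as well.

Evaluating at $t=1$, we get $T^+(1)+T^-(1)=\ell=T^+(1)-T^-(1)$.
Thus $\h_0(G^-)=0$, which means that $\sigma_W$ is the identity.
Since $W\cong\omega_A$, Lemma \ref{flip} finishes the proof.
\end{proof}

The hypothesis of the proposition involves only finitely many internal degrees.
In each of them the complex $G$ is bounded.
This lets us replace the field by an artinian ring.

\begin{thm}\label{relative}
Let $A$ be $s$-graded over $B$, and assume that the residue field $k$ of $B$ has characteristic different from $2$.
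Let $n\geq3s$, and suppose that $\Tor_i^A(\omega_A,\omega_A)=0$ for $1\leq i\leq n$.
Then the following hold.
\begin{itemize}
\item[$(1)$] $\Tor_i^B(\omega_B,\omega_B)=0$ for $1\leq i\leq n$.
\item[$(2)$] The closed fibre $k\otimes_BA$ is Gorenstein.
\end{itemize}
\end{thm}

\begin{proof}
Lowering $s$ if necessary, we may assume that $A_s\neq0$.
Put $W=\Hom_B(A,B)$, graded by $W_j=\Hom_B(A_{s-j},B)$.
It is free over $B$, and
$$
\omega_A\cong\Hom_B(A,\omega_B)\cong W\otimes_B\omega_B.
$$

Let $M$ be a nonzero graded $A$-module which is free over $B$, with lowest degree $j$.
Its minimal graded free cover splits over $B$ and is bijective in degree $j$.
So the kernel is free over $B$ and is zero in degrees at most $j$.
Consequently, in the minimal graded free resolution $F$ of $W$, the module $F_i$ is zero in degrees less than $i$.
Furthermore, $F\to W$ is a homotopy equivalence over $B$.

Let $L$ be the minimal free resolution of $\omega_B$ over $B$.
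Then $F\otimes_BL$ is a free resolution of $\omega_A$ over $A$.
Put $G=F\otimes_AF$ and $Y=L\otimes_BL$, and let $G^{(j)}$ be the part of $G$ of internal degree $j$.
It is a complex of free $B$-modules of finite rank, concentrated in homological degrees $0,\dots,j$.
We have
\begin{equation}\label{split}
\Tor_i^A(\omega_A,\omega_A)\cong\bigoplus_{j\geq0}\h_i(G^{(j)}\otimes_BY).
\end{equation}

(1) The complex $G^{(0)}$ is a nonzero free module placed in degree zero.
Hence (\ref{split}) shows that $\h_i(Y)=0$ for $1\leq i\leq n$.

(2) Put $N=\h_0(Y)$, which is a nonzero $B$-module.
By (1), the kernel of the surjection $Y\to N$ has no homology in degrees at most $n$.
The same holds after tensoring it with $G^{(j)}$, since that complex is bounded, free, and zero in negative degrees.
Therefore
\begin{equation}\label{vanish}
\h_i(G^{(j)}\otimes_BN)\cong\h_i(G^{(j)}\otimes_BY)=0\qquad(1\leq i\leq n).
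\end{equation}

Fix $j\leq3s$.
Write $G^{(j)}$ as the direct sum of a contractible complex and a complex $E$ of free modules whose differentials have entries in the maximal ideal of $B$.
Suppose that $E\neq0$, and let $p$ be the largest integer with $E_p\neq0$.
The differential of $E\otimes_BN$ kills $E_p\otimes_B\mathrm{Soc}\,N$, so $\h_p(E\otimes_BN)\neq0$.
As $p\leq j\leq n$, it follows from (\ref{vanish}) that $p=0$.

We conclude that $k\otimes_BG^{(j)}$ has no homology in positive degrees whenever $j\leq3s$.
The complex $k\otimes_BF$ is a graded free resolution over $k\otimes_BA$ of the module $k\otimes_BW\cong\Hom_k(k\otimes_BA,k)$.
Its tensor square is $k\otimes_BG$.
Thus Proposition \ref{field} applies to $k\otimes_BA$.
\end{proof}

\begin{cor}\label{ascent}
Let $A$ be $s$-graded over $B$, with $2$ invertible.
\begin{itemize}
\item[$(1)$] If $B$ satisfies {\rm(T)}, then so does $A$.
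\item[$(2)$] If $B$ is Gorenstein and $\Ext^i_A(\omega_A,A)=0$ for $1\leq i\leq3s$, then $A$ is Gorenstein.
\end{itemize}
\end{cor}

\begin{proof}
A flat local extension of a Gorenstein ring with Gorenstein closed fibre is Gorenstein.
Combine this with Theorem \ref{relative} and (\ref{matlis}).
\end{proof}

\begin{rem}
The range in Corollary \ref{ascent}(2) cannot be reduced to $i=1$, because the non-Gorenstein algebra with $\Ext^1_A(\omega_A,A)=0$ found in \cite{BM} is graded over $\mathbb Q$.
We do not claim that $3s$ is optimal.
\end{rem}

\section{Degenerations of graded rings}

In the next theorem, neither $R$ nor $S$ is assumed to be graded.

\begin{thm}\label{main}
Let $R$ and $S$ be Cohen--Macaulay local rings with canonical modules, in which $2$ is invertible.
Assume that some artinian reduction of $R$ is isomorphic to some artinian reduction of $S$.
Let $s\geq1$, and assume that for each minimal prime $\mathfrak p$ of $S$ the ring $S_{\mathfrak p}$ is $s$-graded over a subring $B(\mathfrak p)$.
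\begin{itemize}
\item[$(1)$] If every $B(\mathfrak p)$ satisfies {\rm(T)}, then $R$ satisfies {\rm(T)}.
\item[$(2)$] If every $B(\mathfrak p)$ is Gorenstein, and
$$
\Ext^i_R(\omega_R,R)=0\qquad\text{for } 1\leq i\leq\dim R+3s,
$$
then $R$ is Gorenstein.
\end{itemize}
\end{thm}

\begin{proof}
Let $A$ be the common artinian reduction, and put $\omega=\omega_S$.
In case (1), assume that $\Ext^i_R(\omega_R,R)=0$ for all $i>0$, and let $n$ be any positive integer.
In case (2), let $n=3s$.

Apply Lemma \ref{transfer}(1) to $R$, and then Lemma \ref{transfer}(2) to $S$.
We find that $\Tor_i^S(\omega,\omega)=0$ for $1\leq i\leq n$, and that $\omega\otimes_S\omega$ is maximal Cohen--Macaulay.
Let $\mathfrak p$ be a minimal prime of $S$.
Since $\omega_{\mathfrak p}$ is the canonical module of $S_{\mathfrak p}$, Corollary \ref{ascent} and (\ref{matlis}) show that $S_{\mathfrak p}$ is Gorenstein.

By Lemma \ref{flip}, the image of $1-\sigma_\omega$ vanishes at every minimal prime of $S$.
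This image is a submodule of a maximal Cohen--Macaulay module, so all its associated primes are minimal.
Hence it is zero, and $S$ is Gorenstein by Lemma \ref{flip} again.
It follows that $A$ is Gorenstein, and therefore so is $R$.
\end{proof}

We finish with a geometric version.
Let $k$ be an algebraically closed field of characteristic different from $2$.
Let $\Alg_\ell$ be the algebraic set of commutative unital algebra structures on $k^\ell$, with the Zariski topology.
For $A\in\Alg_\ell$, put $DA=\Hom_k(A,k)$.
This is the product of the canonical modules of the local factors of $A$.

\begin{defn}
We denote by $Z_s$ the set of those $A\in\Alg_\ell$ whose local factors are all $s$-graded over Gorenstein $k$-subalgebras.
\end{defn}

\begin{thm}\label{closure}
Let $s\geq1$, and let $A$ lie in the closure of $Z_s$.
If $\Ext^i_A(DA,A)=0$ for $1\leq i\leq3s$, then $A$ is Gorenstein.
\end{thm}

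\begin{proof}
For $\Lambda\in\Alg_\ell$, the groups $\Tor_i^\Lambda(D\Lambda,D\Lambda)$ are the homology of the bar complex
$$
C_i=D\Lambda\otimes_k\Lambda^{\otimes i}\otimes_kD\Lambda.
$$
Its terms are fixed vector spaces, and the entries of its differentials $\partial_i$ are regular functions of $\Lambda$.
Hence the set $U$ on which $\h_i(C)=0$ for $1\leq i\leq3s$ is open.
It contains $A$ by (\ref{matlis}).

On $U$ we have $\rank\partial_1+\rank\partial_2=\dim_kC_1$.
Both ranks are lower semicontinuous, so both are locally constant on $U$.
Let $\tau$ be the flip of $C_0=D\Lambda\otimes_kD\Lambda$.
Lemma \ref{flip}, applied to the local factors, shows that $\Lambda$ is Gorenstein exactly when the image of $1-\tau$ lies in the image of $\partial_1$.
Equivalently, the map
$$
(\partial_1,\ 1-\tau):C_1\oplus C_0\to C_0
$$
has rank at most $\rank\partial_1$.
Since the latter rank is locally constant on $U$, the Gorenstein algebras form a closed subset of $U$.

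By Corollary \ref{ascent}(2), this closed subset contains $U\cap Z_s$.
As $U$ is open, $A$ lies in the closure of $U\cap Z_s$ in $U$.
Thus $A$ is Gorenstein.
\end{proof}

\begin{cor}
Let $X$ be an irreducible component of $\Alg_\ell$ in which $X\cap\bigcup_sZ_s$ is dense.
If $A\in X$ and $\Ext^i_A(DA,A)=0$ for all $i>0$, then $A$ is Gorenstein.
\end{cor}

\begin{proof}
By Theorem \ref{closure}, it suffices to show that the increasing chain of the sets $Z_s$ stabilizes.

Take a local algebra of dimension at most $\ell$ with a grading as in \S3, and choose a homogeneous basis $e_1,\dots,e_m$.
Record which basis vectors have degree zero, and the triples $(a,b,c)$ for which $e_c$ occurs in $e_ae_b$.
Only finitely many records are possible.
For each record that occurs, fix the list of degrees $w_1,\dots,w_m$ of one graded algebra having it.
Then $w_a+w_b=w_c$ for every recorded triple.
So this list defines a grading on every algebra with the same record, and the degree zero part is unchanged.
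The degrees in these finitely many lists are bounded, which proves the claim.
\end{proof}

\begin{rem}
The corollary covers the smoothable component, and every component whose general member is a product of Gorenstein algebras and positively graded local algebras.
Our argument gives no information on the components of $\Alg_\ell$ where the density hypothesis fails, beyond their intersection with the closures of the sets $Z_s$.
\end{rem}

\end{document}
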